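\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\nor}[1]{\lVert{#1}\rVert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\tr}[1]{{}^t{#1}}
\newcommand{\hh}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\Co}[1]{\operatorname{Co}(#1)}

\begin{document}

\title[Coorbit theory with non-integrable kernel]{Coorbit theory with
non-integrable kernel: a short proof by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Dahlke, De Mari, De Vito,
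Labate, Steidl, Teschke and Vigogna that sets up coorbit theory for a
reproducing representation whose kernel is in $L^p_w(G)$ for every
$p\in(1,+\infty)$, but possibly not for $p=1$. The proof shows directly that
the extended voice transform is the transpose of the synthesis operator. This
takes H\"older's inequality, Fubini's theorem and the Riesz representation
theorem in one space $L^p_w(G)$. Neither vector-valued integration nor the
duality theory of intersections of Lebesgue spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

Many transforms of signal analysis, among them the wavelet, Gabor and shearlet
transforms, arise in the same way. A locally compact group $G$ acts on a
Hilbert space $\hh$ of signals by a unitary representation $\pi$, and a signal
$v$ is described by its \emph{voice transform} $Vv(x)=\scal{v}{\pi(x)u}_\hh$,
where $u$ is a fixed vector. Coorbit theory measures the regularity of $v$ by
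the size of $Vv$. In order to obtain complete spaces, it has to extend $V$ from
$\hh$ to a space of distributions, and to show that a distribution can still be
recovered from its transform.

The theory is due to H.~Feichtinger and K.~Gr\"ochenig \cite{FG88,FG89}, who
assume that $\pi$ is irreducible and that the \emph{kernel} $K=Vu$ belongs to a
weighted space $L^1_w(G)$. Recent accounts of the integrable case are
\cite{VV,Z}. Integrability already fails for band-limited functions, where $K$
is the sinc function. J.~Christensen and G.~\'Olafsson \cite{CO} replaced it by
axioms on a given Fr\'echet space of test vectors. S.~Dahlke, F.~De~Mari,
E.~De~Vito, D.~Labate, G.~Steidl, G.~Teschke and S.~Vigogna \cite{D17} then
constructed the test vectors from a \emph{target space} of functions on $G$.
Their central result \cite[Theorems~4.4 and~4.5]{D17} says that the whole
construction goes through, with no irreducibility, as soon as
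\[
K\in\T_w=\bigcap_{1<p<+\infty}L^p_w(G).
\]
This covers Paley--Wiener spaces, Shannon wavelets and Schr\"odingerlets. The
theorem is the starting point of \cite{D19,D25}, where it is quoted from
\cite{D17}, and we are not aware of a second proof.

The proof in \cite{D17} builds on a general theory of Fr\'echet spaces of
functions and on the duality theorem of Davis, Murray and Weber \cite{DMW} for
intersections and sums of Lebesgue spaces. It uses two weighted convolution
estimates and the associativity of convolution. It then obtains the
reconstruction formula from the Gelfand--Dunford theorem on weak integrals,
which is applicable because the strong dual of a reflexive Fr\'echet space has
a closed graph property. We keep one of the two estimates and dispense with the
other tools.

Let us describe the argument. Write $\Ss_w=\set{v\in\hh\mid Vv\in\T_w}$ for the
test space, $V_0$ for the restriction of $V$ to $\Ss_w$, $V_e$ for its
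extension to $\Ss_w'$, and $A=V^*$ for the synthesis operator. Let $\U_w$ be
the span of the spaces $L^q_{w^{-1}}(G)$, $1<q<+\infty$. The theorem is
essentially contained in the diagram
\[
\begin{CD}
\Ss_w @>{V_0}>> \T_w @>{A}>> \Ss_w\\
@VVV @VVV @VVV\\
\Ss_w' @>{V_e}>> \U_w @>{\tr{V_0}}>> \Ss_w'
\end{CD}
\]
whose vertical arrows are inclusions. The top row composes to the identity
because $V$ is an isometry. We prove that $V_e=\tr{A}$, so that the bottom row
is the transpose of the top row and composes to the identity as well. The point
is that, by Young's inequality, $A$ controls finitely many norms of $\Ss_w$ by
\emph{one} norm $\nor{\cdot}_{p,w}$ with a smaller exponent. For a distribution
$T$, the form $T\circ A$ is therefore represented by a function in
$L^{p'}_{w^{-1}}(G)$, and Fubini's theorem identifies this function with
$V_eT$.

The ingredients have precedents. The estimate for $A$ is the one in
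\cite[proof of Theorem~4.4 e)]{D17}. Pulling a functional back along the
reproducing projection is the idea behind the duality theorem for Banach
coorbit spaces, see \cite[Theorem~4.9]{FG89} and \cite[Section~2]{CO}. The
symmetry of that projection is also used in \cite[Section~3]{D19}. In those
arguments convolution by $K$ acts on a fixed Banach space, which is not assumed
here. The identity $V_e=\tr{A}$ itself occurs in \cite{D17} as a late step, in
the proof that $V_e$ is continuous. Our contribution is to prove it first and
directly, and to derive from it all the statements about distributions.

Sections~\ref{sec:functions} and~\ref{sec:main} contain the complete proof. The
only result we use beyond basic integration theory and the Hahn--Banach theorem
is the textbook stability of reflexivity under products and closed subspaces.
We also correct a misprinted weight in the original statement. The last two
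sections are complements. Section~\ref{sec:coorbit} gives a brief derivation of
the results of \cite{D17} on abstract target spaces and their coorbits, and the
appendix compares the two natural topologies of $\U_w$.

\section{Functions on the group}\label{sec:functions}

\subsection{Background}

Let $G$ be a locally compact second countable group with left Haar measure
$dx$. For measurable functions on $G$ we write
\[
\la(x)f(y)=f(x^{-1}y),\qquad
f*g(x)=\int_G f(y)g(y^{-1}x)\,dy,\qquad
\scal{f}{g}=\int_G f(x)\overline{g(x)}\,dx,
\]
whenever the integrals converge absolutely. The dual $E'$ of a Fr\'echet space
$E$ consists of the continuous anti-linear forms $v\mapsto\scal{T}{v}_E$, and
$\tr{L}T=T\circ L$ is the transpose of a continuous linear map $L$. A
representation $\tau$ on $E$ is \emph{continuous} if $(x,v)\mapsto\tau(x)v$ is
continuous. Its contragredient is $\tr{\tau}(x)T=T\circ\tau(x^{-1})$.

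Fix a continuous weight $w:G\to(0,+\infty)$ such that
\[
w(xy)\leq w(x)w(y),\qquad w(x^{-1})=w(x).
\]
Then $1\leq w(e)\leq w(x)^2$, so that $w\geq1$. Put $I=(1,+\infty)$ and let
$p'$ be the exponent conjugate to $p$. For $m=w$ or $m=w^{-1}$, the space
$L^p_m(G)$ has norm $\nor{f}_{p,m}=\nor{mf}_p$. Define
\[
\T_w=\bigcap_{p\in I}L^p_w(G),\qquad
\U_w=\operatorname{span}\bigcup_{q\in I}L^q_{w^{-1}}(G),
\]
and topologize $\T_w$ by the norms $\nor{\cdot}_{p,w}$, $p\in I$. We have
$C_c(G)\subset\T_w\subset L^2(G)\subset\U_w$. By H\"older's inequality, each
$\Phi\in\U_w$ defines an element $\scal{\Phi}{\cdot}$ of $\T_w'$, and this
element determines $\Phi$ because $C_c(G)\subset\T_w$. We give $\U_w$ the
\emph{strong topology}, that of uniform convergence on the bounded subsets of
$\T_w$.

\begin{lem}\label{target}
Every closed subspace of $\T_w$ is a reflexive Fr\'echet space. Moreover, $\la$
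is a continuous representation on $\T_w$, and
$\nor{\la(x)f}_{p,w}\leq w(x)\nor{f}_{p,w}$.
\end{lem}

\begin{proof}
Since $\nor{f}_{p,w}\leq\max\set{\nor{f}_{a,w},\nor{f}_{b,w}}$ for $a<p<b$, we
may identify $\T_w$ with the diagonal of
$\prod_{p\in I\cap\mathbb Q}L^p_w(G)$. The diagonal is closed, because norm
convergent sequences have almost everywhere convergent subsequences. A closed
subspace of a countable product of reflexive Banach spaces is a reflexive
Fr\'echet space \cite[Chapter~IV, \S5]{S}, and the first claim follows. The
inequality is a consequence of $w(xy)\leq w(x)w(y)$. Finally,
$x\mapsto\la(x)f$ is continuous into $L^p_w(G)$ when $f\in C_c(G)$. As $C_c(G)$
is dense and $w$ is locally bounded, $\la$ is a continuous representation on
each $L^p_w(G)$, hence on $\T_w$.
\end{proof}

\subsection{Voice transform}

Let $\pi$ be a strongly continuous unitary representation of $G$ on a separable
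Hilbert space $\hh$, not necessarily irreducible. We assume throughout that
$u\in\hh$ is \emph{admissible}, which means that
\[
V:\hh\to L^2(G),\qquad Vv(x)=\scal{v}{\pi(x)u}_\hh,
\]
is an isometry. Clearly $V\pi(x)=\la(x)V$. The kernel $K=Vu$ satisfies
$K(x^{-1})=\overline{K(x)}$, and therefore
\begin{equation}\label{conv}
f*K(x)=\scal{f}{\la(x)K},\qquad \la(x)K=V\pi(x)u.
\end{equation}
Let $A=V^*:L^2(G)\to\hh$ be the Hilbert space adjoint. Since
$\scal{Af}{v}_\hh=\int_G f(x)\scal{\pi(x)u}{v}_\hh\,dx$, the vector $Af$ is the
\emph{Fourier transform of $f$ at $u$}, also written $\pi(f)u$. The isometry
property and~\eqref{conv} give
\begin{equation}\label{L2}
AVv=v,\qquad VAf=f*K\qquad\qquad v\in\hh,\ f\in L^2(G).
\end{equation}
For a space $F$ of functions on $G$ we put $\M^F=\set{f\in F\mid f*K=f}$.

\subsection{Convolution with the kernel}

Suppose that $K\in\T_w$. By~\eqref{conv} and Lemma~\ref{target}, $\Phi*K$ is
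an everywhere defined continuous function for each $\Phi\in\U_w$. The next
lemma is the only estimate we need. Its proof is the classical one of Young's
inequality, compare \cite[Theorem~20.18]{HR}.

\begin{lem}\label{young}
Assume that $K\in\T_w$. For all $f\in\T_w$,
\begin{align}
\nor{f*K}_{r,w}&\leq C_{p,r}\nor{f}_{p,w} && 1<p<r<+\infty,\label{gain}\\
\scal{\Phi*K}{f}&=\scal{\Phi}{f*K} && \Phi\in\U_w.\label{symm}
\end{align}
\end{lem}

\begin{proof}
Fix $1<p<r<+\infty$, put $q=r'$, and define $s\in I$ by $1/s'=1/p-1/r$, so that
$1/p'+1/q'+1/s'=1$. Take $\Phi\in L^q_{w^{-1}}(G)$ and consider the following
functions of $(x,y)\in G\times G$:
\[
a=\abs{w^{-1}\Phi}(x),\qquad b=\abs{wf}(y),\qquad
k=\abs{wK}(y^{-1}x)=\abs{wK}(x^{-1}y).
\]
Since $w(x)\leq w(y)w(y^{-1}x)$,
\[
\abs{\Phi(x)f(y)K(y^{-1}x)}\leq abk
=(a^qk^s)^{1/p'}\,(b^pk^s)^{1/q'}\,(a^qb^p)^{1/s'}.
\]
By left invariance, the integral of $k^s$ in either variable is
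$\nor{K}_{s,w}^s$. Hence H\"older's inequality with exponents $p',q',s'$ yields
\[
\int_{G\times G}\abs{\Phi(x)f(y)K(y^{-1}x)}\,dx\,dy
\leq\nor{\Phi}_{q,w^{-1}}\nor{f}_{p,w}\nor{K}_{s,w}.
\]
The supremum over $\nor{\Phi}_{q,w^{-1}}\leq1$ gives~\eqref{gain}. Fubini's
theorem and $\overline{K(y^{-1}x)}=K(x^{-1}y)$ give~\eqref{symm} for
$\Phi\in L^q_{w^{-1}}(G)$. As $q\in I$ is arbitrary, \eqref{symm} holds on
$\U_w$ by linearity.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Test functions and distributions}

The \emph{test space} is
\[
\Ss_w=\set{v\in\hh\mid Vv\in\T_w},
\]
with the norms $v\mapsto\nor{Vv}_{p,w}$, $p\in I$. We denote by
$i:\Ss_w\to\hh$ the inclusion and by $V_0:\Ss_w\to\T_w$ the restriction of $V$.
If $K\in\T_w$, then $\pi(x)u\in\Ss_w$ for all $x\in G$, and the \emph{extended
voice transform} of a \emph{distribution} $T\in\Ss_w'$ is
\[
V_eT(x)=\scal{T}{\pi(x)u}_{\Ss_w}.
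\]
We say that the Fourier transform $\pi(\Phi)u$ of a function $\Phi$ exists in
$\Ss_w'$ if
\[
\scal{\pi(\Phi)u}{v}_{\Ss_w}=\int_G\Phi(x)\scal{\pi(x)u}{v}_\hh\,dx
=\scal{\Phi}{Vv}\qquad v\in\Ss_w
\]
defines a continuous form. For $\Phi\in L^2(G)$ this form is $\tr{i}(A\Phi)$,
in agreement with the earlier notation.

The following is \cite[Theorem~4.4]{D17}, with the same lettering.

\begin{thm}\label{main}
Assume that $K\in\T_w$.
\begin{enumerate}[a)]
\item $\Ss_w$ is a reflexive Fr\'echet space, and $i$ is continuous with dense
range.
\item $\pi$ restricts to a continuous representation $\tau$ on $\Ss_w$.
\item $\tr{i}:\hh\to\Ss_w'$ is injective and intertwines $\pi$ with
$\tr{\tau}$. For the weak topology of $\hh$ and the weak-$*$ topology of
$\Ss_w'$, it is continuous and has dense range.
\item $\M^{\T_w}$ is closed in $\T_w$, and $V_0$ is a topological isomorphism
of $\Ss_w$ onto $\M^{\T_w}$ that intertwines $\tau$ with $\la$.
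\item The map $f\mapsto\pi(f)u$ sends $\T_w$ continuously into $\Ss_w$,
satisfies $V_0\pi(f)u=f*K$, and inverts $V_0$ on $\M^{\T_w}$.
\item If $\Phi\in\U_w$, then $\pi(\Phi)u$ exists in $\Ss_w'$ and
$V_e\pi(\Phi)u=\Phi*K$.
\item $V_e$ maps $\Ss_w'$ injectively into $\U_w$, is continuous for the strong
topologies, and intertwines $\tr{\tau}$ with $\la$. Its range is the closed
subspace
\begin{equation}\label{range}
\M^{\U_w}=\bigcup_{q\in I}\M^{L^q_{w^{-1}}(G)}\subset L^\infty_{w^{-1}}(G),
\end{equation}
and the following reconstruction formula holds:
\begin{equation}\label{rec}
\scal{T}{v}_{\Ss_w}=\scal{V_eT}{V_0v}\qquad T\in\Ss_w',\ v\in\Ss_w.
\end{equation}
\item The inverse of $V_e$ is the map $\Phi\mapsto\pi(\Phi)u=\tr{V_0}\Phi$ on
$\M^{\U_w}$.
\item $\tr{i}\,i(\Ss_w)=\set{T\in\Ss_w'\mid V_eT\in\T_w}
=\set{\pi(f)u\mid f\in\M^{\T_w}}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the test space.} By~\eqref{L2} and~\eqref{gain}, $A$ maps $\T_w$
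continuously into $\Ss_w$, and $AV_0$ is the identity. Hence
$V_0A:f\mapsto f*K$ is a continuous projection of $\T_w$ onto $V_0\Ss_w$. The
range of this projection is its set of fixed points $\M^{\T_w}$, and is closed.
Since $V_0$ preserves the defining norms and $V\pi(x)=\la(x)V$, we obtain b),
d), e) and the first half of a) from Lemma~\ref{target}.

The map $i$ is continuous because $\nor{v}_\hh=\nor{Vv}_2\leq\nor{Vv}_{2,w}$.
Its range contains $\pi(G)u$, which is total in $\hh$ because $V$ is injective.
This completes a). Item c) is the transposed statement: $\tr{i}$ is weakly
continuous, it is injective because $i$ has dense range, it has weak-$*$ dense
range because $i$ is injective, and it intertwines because $\pi$ is unitary.

\smallskip
\emph{Step 2: $V_e$ is the transpose of $A$.} Fix $T\in\Ss_w'$. By continuity,
$\abs{\scal{T}{v}_{\Ss_w}}\leq C\max_j\nor{Vv}_{r_j,w}$ for finitely many
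$r_j\in I$. Choose $p\in I$ smaller than all the $r_j$. By~\eqref{L2}
and~\eqref{gain},
\[
\abs{\scal{T}{Af}_{\Ss_w}}\leq C'\nor{f}_{p,w}\qquad f\in\T_w.
\]
Since $\T_w$ is dense in $L^p_w(G)$, the Riesz representation theorem provides
$\Phi\in L^{p'}_{w^{-1}}(G)$ with
\[
\scal{\Phi}{f}=\scal{T}{Af}_{\Ss_w}\qquad f\in\T_w.
\]
For $f=\la(x)K$ we have $Af=\pi(x)u$, and this equality reads
$\Phi*K(x)=V_eT(x)$. For arbitrary $f\in\T_w$, \eqref{symm} and \eqref{L2} give
\[
\scal{\Phi*K}{f}=\scal{\Phi}{f*K}=\scal{T}{AVAf}_{\Ss_w}
=\scal{T}{Af}_{\Ss_w}=\scal{\Phi}{f}.
\]
Thus $V_eT=\Phi*K=\Phi$ almost everywhere. We have proved that
\begin{equation}\label{key}
V_eT\in\M^{L^{p'}_{w^{-1}}(G)},\qquad
\scal{V_eT}{f}=\scal{T}{Af}_{\Ss_w}\quad\text{for all }f\in\T_w.
\end{equation}

\smallskip
\emph{Step 3: the distributions.} If $\Phi\in\U_w\subset\T_w'$, then
$\pi(\Phi)u=\tr{V_0}\Phi$ by definition. Evaluating at $\pi(x)u$ and
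using~\eqref{conv}, we get f). The choice $f=V_0v$ in~\eqref{key}
gives~\eqref{rec}, that is, $\pi(V_eT)u=T$, so that $V_e$ is injective. By
\eqref{key} and f),
\[
V_e\Ss_w'\subset\bigcup_{q\in I}\M^{L^q_{w^{-1}}(G)}\subset\M^{\U_w}
\subset V_e\Ss_w'.
\]
This identifies the range of $V_e$ and proves h).

We check the remaining claims in g). The range is closed since,
by~\eqref{symm}, it is the annihilator of $\set{f-f*K\mid f\in\T_w}$. It lies
in $L^\infty_{w^{-1}}(G)$ since, for $\Phi\in L^q_{w^{-1}}(G)$,
\[
\abs{\Phi*K(x)}=\abs{\scal{\Phi}{\la(x)K}}
\leq w(x)\nor{\Phi}_{q,w^{-1}}\nor{K}_{q',w}.
\]
Strong continuity follows from~\eqref{key}, because $A$ maps bounded sets to
bounded sets. The intertwining property is the equality
$V_e(\tr{\tau}(x)T)(y)=\scal{T}{\pi(x^{-1}y)u}_{\Ss_w}$.

Finally, $V_e\tr{i}=V$. Hence the injective map $V_e$ sends each of the three
sets in i) onto $\M^{\T_w}=\M^{\U_w}\cap\T_w$, and the three sets coincide.
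\end{proof}

In \cite{D17}, and again in \cite{D19,D25}, the middle term of~\eqref{range} is
printed as the span of the spaces $\M^{L^q_w(G)}$. This agrees
with~\eqref{range} for $w=1$, but in general the weight has to be $w^{-1}$.
Indeed, take the regular representation of $G=\mathbb Z$ with $u=K=\delta_0$
and $w(n)=1+\abs{n}$. The constant sequence $1$ belongs to $\M^{\U_w}$, whereas
all the elements of $L^q_w(\mathbb Z)$ vanish at infinity. Note also that the
union in~\eqref{range} is already a vector space, so that no span is needed.

\subsection{The assumptions on a target space}

Let $L^0(G)$ be the space of measurable functions with the topology of local
convergence in measure. Let $\T$ be a Fr\'echet space, continuously embedded in
$L^0(G)$, on which $\la$ is a continuous representation. Give
$\Ss=\set{v\in\hh\mid Vv\in\T}$ the topology induced by $V$, and define $i$,
$V_0$, $V_e$ and $\pi(\Phi)u$ as above. The general theory of \cite{D17} rests
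on four conditions.

\begin{ass}\label{H1}
$K\in\T$, and $fK\in L^1(G)$ for every $f\in\T$.
\end{ass}
\begin{ass}\label{H2}
$f\,Vv\in L^1(G)$ whenever $f\in\M^\T$ and $v\in\hh$.
\end{ass}
\begin{ass}\label{H3}
The translates $\la(x)K$, $x\in G$, span a dense subspace of $\M^\T$.
\end{ass}
\begin{ass}\label{H4}
Every $T\in\Ss'$ satisfies $K\,V_eT\in L^1(G)$ and $V_eT*K=V_eT$.
\end{ass}

We can now recover \cite[Theorem~4.5]{D17}.

\begin{thm}\label{axioms}
The target space $\T_w$ fulfils Assumptions~\ref{H1}--\ref{H4} whenever it
contains $K$.
\end{thm}

\begin{proof}
Assumptions~\ref{H1} and~\ref{H2} hold because $\T_w\subset L^2(G)$, and
Assumption~\ref{H4} is contained in~\eqref{key}. Since $V_e$ is injective, no
nonzero distribution vanishes on $\pi(G)u$. By the Hahn--Banach theorem
$\pi(G)u$ is total in $\Ss_w$, and applying $V_0$ we get Assumption~\ref{H3}.
\end{proof}

\section{Coorbit spaces}\label{sec:coorbit}

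For completeness we derive the results on a general target space $\T$, namely
Theorems~3.1 and~3.2 and Proposition~3.5 of \cite{D17}. The reasoning is that
of \cite{D17} and \cite[Section~2]{CO}, with the weak integrals removed. It is
independent of Theorem~\ref{main}, except that it repeats a few formal steps.

Let $Y$ be a $\la$-invariant Banach space, continuously embedded in $L^0(G)$.
Its \emph{coorbit space} is
\[
\Co{Y}=\set{T\in\Ss'\mid V_eT\in Y},\qquad \nor{T}_{\Co{Y}}=\nor{V_eT}_Y.
\]

\begin{ass}\label{H5}
$fK\in L^1(G)$ for every $f\in Y$.
\end{ass}
\begin{ass}\label{H6}
$f\,Vv\in L^1(G)$ whenever $f\in\M^Y$ and $v\in\Ss$.
\end{ass}

The only tool is the following form of \cite[Lemma~2.1]{D17}.

\begin{lem}\label{graph}
Let $J$ be a continuous linear map from a Fr\'echet space $E$ into $L^0(G)$,
and let $g\in L^0(G)$. If $g\,Jv\in L^1(G)$ for all $v\in E$, then
$v\mapsto\scal{g}{Jv}$ is continuous.
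\end{lem}

\begin{proof}
A sequence that converges in $L^0(G)$ or in $L^1(G)$ has an almost everywhere
convergent subsequence. Hence the map $v\mapsto\overline{g}\,Jv$ from $E$ to
$L^1(G)$ has closed graph, and is continuous.
\end{proof}

\begin{thm}\label{general}
Suppose that Assumptions~\ref{H1} and~\ref{H2} hold.
\begin{enumerate}[a)]
\item $\Ss$ is a Fr\'echet space, continuously and densely embedded in $\hh$,
and items b), c), d) of Theorem~\ref{main} hold for $\T$ and $\Ss$. Moreover,
$\M^\T\subset L^2(G)$ and the inverse of $V_0$ is $f\mapsto\pi(f)u$.
\item $\tr{V_0}:\T'\to\Ss'$ is surjective, weak-$*$ continuous, and intertwines
the contragredient representations. If $\Phi\T\subset L^1(G)$, then
$\Phi\in\T'$ and $V_e\tr{V_0}\Phi=\Phi*K$.
\item $V_e:\Ss'\to C(G)$ intertwines $\tr{\tau}$ with $\la$, and is continuous
for the topologies of compact convergence. Under Assumption~\ref{H3}, $u$ is
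cyclic for $\tau$ and $V_e$ is injective.
\item Under Assumptions~\ref{H3}--\ref{H6}, $\Co{Y}$ is a $\tr{\tau}$-invariant
Banach space, and $V_e$ is an isometry of $\Co{Y}$ onto $\M^Y$ with inverse
$f\mapsto\pi(f)u$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F=\T$, or $F=Y$ in case d). Since $F$ is $\la$-invariant and
$FK\subset L^1(G)$, Lemma~\ref{graph} shows that
$f\mapsto f*K(x)=\scal{f}{\la(x)K}$ is continuous on $F$ for each $x\in G$. If
$f_n\in\M^F$ and $f_n\to f$ in $F$, then $f_n*K\to f*K$ pointwise, while a
subsequence of $(f_n)$ tends to $f$ almost everywhere. Hence $\M^F$ is closed.
\begin{enumerate}[a)]
\item Take $f\in\M^\T$. By Assumption~\ref{H2} and Lemma~\ref{graph}, there is
$z\in\hh$ with $\scal{z}{v}_\hh=\scal{f}{Vv}$ for all $v\in\hh$. The choice
$v=\pi(x)u$ gives $Vz=f*K=f$, so that $f\in L^2(G)$ and $z=\pi(f)u$. Conversely
$V_0\Ss\subset\M^\T$ by~\eqref{L2}. Thus $V_0$ is a topological isomorphism
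onto the Fr\'echet space $\M^\T$. The map $i$ has closed graph, because $\T$
and $L^2(G)$ both embed continuously in $L^0(G)$, so it is continuous. Density,
the continuity of $\tau$ and the properties of $\tr{i}$ follow as in Step~1
above.
\item Surjectivity follows from a) and the Hahn--Banach theorem. Continuity and
intertwining pass from $V_0$ to its transpose. The last claim follows from
Lemma~\ref{graph} and~\eqref{conv}.
\item The intertwining property is checked as in Step~3. Continuity holds
because $\tau(Q)u$ is compact for each compact $Q\subset G$. By a),
Assumption~\ref{H3} says that $\tau(G)u$ is total in $\Ss$, and then $V_e$ is
injective.
\item By Assumption~\ref{H4}, $V_e\Co{Y}\subset\M^Y$. If $f\in\M^Y$, then
$\pi(f)u$ exists in $\Ss'$ by Assumption~\ref{H6} and Lemma~\ref{graph}, and
$V_e\pi(f)u=f*K=f$. Hence $V_e$ is an isometric bijection of $\Co{Y}$ onto the
Banach space $\M^Y$. Invariance follows from c).\qedhere
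\end{enumerate}
\end{proof}

In particular, by Theorem~\ref{axioms}, item d) applies to $\T=\T_w$ whenever
$K\in\T_w$, $YK\subset L^1(G)$ and $\M^Y\subset\U_w$.

\section{Appendix: the topology of $\U_w$}

In \cite{D17} the space $\U_w$ is first given the inductive topology of the
spaces $L^q_{w^{-1}}(G)$, which is then identified with the strong topology by
means of \cite{DMW}. The proof of Theorem~\ref{main} does not use this fact. We
verify it here, so that item g) may be read with either topology.

\begin{lem}
A semi-norm $\rho$ on $\U_w$ is strongly continuous if and only if, for each
$q\in I$, there is a constant $c_q$ such that
$\rho\leq c_q\nor{\cdot}_{q,w^{-1}}$ on $L^q_{w^{-1}}(G)$.
\end{lem}

\begin{proof}
Necessity follows from H\"older's inequality. Conversely, given the constants
$c_q$, the set $B=\set{f\in\T_w\mid\nor{f}_{q',w}\leq c_q\text{ for all }q\in I}$
is bounded. Let $L$ be a linear form on $\U_w$ with $\abs{L}\leq\rho$. On
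$L^q_{w^{-1}}(G)$ we have $L=\scal{\cdot}{f_q}$ with $\nor{f_q}_{q',w}\leq c_q$.
Testing on $C_c(G)$ shows that $f_q$ does not depend on $q$, so that
$L=\scal{\cdot}{f}$ with $f\in B$. By the Hahn--Banach theorem,
$\rho(\Phi)\leq\sup_{f\in B}\abs{\scal{\Phi}{f}}$ for all $\Phi\in\U_w$.
\end{proof}

\end{document}
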